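\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\bar{d}}
\newcommand{\VCopt}{\mathrm{VC}_{\mathrm{opt}}}
\newcommand{\Free}{\textup{\textsc{Free}}}
\newcommand{\Probe}{\textup{\textsc{Probe}}}
\newcommand{\true}{\textup{\textsc{true}}}
\newcommand{\false}{\textup{\textsc{false}}}
\newcommand{\VO}{\mathrm{VO}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Memoryless Sublinear-Time Algorithm\\
for Approximating the Minimum Vertex Cover Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

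\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Onak, Ron, Rosen, and Rubinfeld
({\em SODA 2012\/}) that the size of a minimum vertex cover can be estimated,
up to a factor of $2$ and an additive error of $\eps n$, in time
$\tilde O(\bd)\cdot\mathrm{poly}(1/\eps)$, where $\bd\ge 1$ bounds the average
degree. The known proofs simulate the greedy matching algorithm on a random
ranking of the edges. We use a recursive procedure that draws fresh random
neighbors in every call and remembers nothing. Its answers are not consistent
with any one matching, but their probabilities satisfy a one-line recurrence,
from which both the approximation guarantee and the running time follow.

The proof also removes all logarithmic factors. With degree and neighbor
queries the running time is $O(\bd/\eps^4)$, or $O(d/\eps^3)$ for maximum
degree $d$. With vertex-pair queries the same procedure takes time
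$O(n/\eps^3)$.
\end{abstract}

\section{Introduction}

The endpoints of a maximal matching form a vertex cover of at most twice the
optimal size, and they can be found in linear time. If only the {\em size\/} of
the cover is wanted, and a small additive error is allowed, then most of the
graph need not be read. Let $\VCopt(G)$ be the minimum size of a vertex cover
in an $n$-vertex graph $G$, and let $0<\eps<1$. A number $X$ is a
{\em $(2,\eps)$-estimate\/} for $G$ if
\[
\VCopt(G)\;\le\; X\;\le\; 2\VCopt(G)+\eps n .
\]

We consider the two usual kinds of access to $G$. In the first, a {\em degree
query\/} returns $\deg(v)$ and a {\em neighbor query\/} returns the $i$-th
entry in the adjacency list of $v$. In the second, a {\em vertex-pair query\/}
tells whether two given vertices are adjacent. Parallel edges and self-loops
are allowed, and a self-loop adds $2$ to the degree. A query, an operation on a
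machine word, and a draw of a uniform integer from a given range each count as
one step.

\paragraph{Previous work.}
Parnas and Ron~\cite{PR} introduced the problem and showed that $\Omega(\bd)$
queries are needed, where $\bd$ is the average degree. Nguyen and
Onak~\cite{NO} proposed simulating the random greedy matching algorithm
locally. Yoshida, Yamamoto, and Ito~\cite{YYI} analyzed this simulation and
obtained time $O(d^4/\eps^2)$ for maximum degree $d$. Onak, Ron, Rosen, and
Rubinfeld~\cite{ORRR} gave the nearly optimal bounds
$O(\frac{d}{\eps^3}\log^3\frac{d}{\eps})$ and
$O(\frac{\bd}{\eps^4}\log^3\frac{\bd}{\eps})$, as well as $\tilde O(n/\eps^4)$
for vertex-pair queries.

As reported in~\cite{Beh}, Chen, Kannan, and Khanna~\cite{CKK} found a gap in
the analysis of~\cite{ORRR}. Behnezhad~\cite{Beh} gave a different analysis,
which yields $\tilde O((\bd+1)/\eps^2)$ and $\tilde O(n/\eps^3)$ in the two
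models, with factors polylogarithmic in $n$. His is the simplest earlier proof
of a near-linear bound that we know of.

\paragraph{Our Result.}
We prove the three bounds of~\cite{ORRR} without their logarithmic factors.
The proof uses no outside result other than the inequalities of Markov and
Chebyshev.

\begin{theorem}\label{main.thm}
A $(2,\eps)$-estimate can be computed, with probability at least $2/3$, within
each of the following bounds on the number of queries and the running time:
\begin{enumerate}
\item $O(d/\eps^3)$ with degree and neighbor queries, given an upper bound
$d\ge1$ on the maximum degree;
\item $O(\bd/\eps^4)$ with degree and neighbor queries, given an upper bound
$\bd\ge1$ on the average degree;
\item $O(n/\eps^3)$ with vertex-pair queries.
\end{enumerate}
The bound in the second item holds in expectation even if $\bd$ is not given.
\end{theorem}

The second bound has a worse dependence on $\eps$ than that of~\cite{Beh}, but
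it does not depend on $n$.

\paragraph{The Greedy Approach.}
The algorithms of~\cite{ORRR,Beh} rank the edges at random and estimate how
many vertices the greedy algorithm matches. To decide whether a vertex is
matched, they examine its edges in order of rank, recursing on adjacent edges
of lower rank. This leaves two difficult tasks. The first is to bound the
number of recursive calls, which are correlated through the ranking. Both
papers do so by mapping rankings to other rankings, and~\cite{Beh} also uses
the bound of Fischer and Noever~\cite{FN} on the parallel depth of the greedy
algorithm. The second is to produce the low-ranked edges at a vertex without
reading its whole list, in such a way that the two endpoints of each edge agree
on its rank. For this, \cite{ORRR} develops communicating data structures and
an approximate binomial sampler.

\paragraph{Our Algorithm.}
Both tasks come from requiring all calls to describe the same matching. An
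estimate of a size does not need this, and we drop the requirement. To test
whether $v$ is still ``free'' after $k$ rounds, we go through the rounds
$j=0,\dots,k-1$. In round $j$ we sample a neighbor of $v$ and test, with new
randomness, whether it is free after $j$ rounds. If it is, we stop and declare
$v$ taken. The probabilities of these outcomes describe a {\em fractional\/}
greedy matching, which is enough for a $(2,\eps)$-estimate
(Section~\ref{oracle.sec}).

The cost is controlled by a cancellation (Section~\ref{probes.sec}). Work done
at $v$ is repeated later by those neighbors of $v$ that are still free. But
free neighbors are also what makes the test at $v$ stop, and the two effects
occur at the same rate. As a result, the average cost of a round never exceeds
that of the first round, which is one sample. Section~\ref{alg.sec} then
derives Theorem~\ref{main.thm}.

The central intermediate result of~\cite{ORRR}, their Theorem~3.1, bounds the
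number of calls made by the greedy oracle itself. We do not need it, but
Appendix~\ref{greedy.app} shows that the same cancellation proves it in a
stronger form.

\paragraph{Other Related Work.}
The order of the calls and the early stopping in our procedure are modeled on
the greedy oracles of~\cite{NO,YYI,ORRR}, in particular on the variant
in~\cite{Beh} that recurses on only one endpoint of an edge. Recursive vertex
tests with fresh samples were used by Kapralov, Mitrovi\'c, Norouzi-Fard, and
Tardos~\cite{KMNT} to simulate a peeling algorithm for fractional matching.
They achieve time linear in $d$, with a large constant in place of the
factor~$2$. Farhadi, Hajiaghayi, and Monemizadeh~\cite{FHM} use tests of this
kind in random-order streams. Cohen and Roghani~\cite{CR} recursively sample
the iterates of an optimization method, and estimate the fractional matching
number to within $\eps n$ using $d^{O(1/\eps)}$ queries.

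The idea of balancing the branching of a recursion against its early
termination is taken from Dalirrooyfard, Makarychev, and
Mitrovi\'c~\cite{DMM24,DMM26}. They use a supermartingale on query paths to
reprove the bound of~\cite{YYI} for greedy independent sets. Applied to the
line graph, that bound can be of order $\bd\cdot d$ per vertex, so it does not
by itself give Theorem~\ref{main.thm}. Lemma~\ref{round.lem} is a
deterministic counterpart of their argument, and Appendix~\ref{greedy.app}
adapts their potential function. The comparison of a fractional matching with
a cover in Section~\ref{oracle.sec} is the standard primal--dual argument, and
the treatment of high degrees in Section~\ref{avg.sec} follows~\cite{PR}.

\section{The Memoryless Oracle}\label{oracle.sec}

Let $G=(V,E)$ be a graph with $n$ vertices. The oracle accesses $G$ only by
sampling neighbors, and a sample is allowed to come back empty.

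\begin{definition}\label{probe.def}
Let $\Delta\ge1$. A {\em $\Delta$-probe\/} for $G$ is a randomized procedure
$\Probe(v)$ that returns each vertex $w$ with probability $P_{vw}$, and returns
$\bot$ with the remaining probability, where
\[
P_{vw}=P_{wv},\qquad
P_{vw}\ge 1/\Delta\ \text{ if $v,w$ are adjacent},\qquad
P_{vw}=0\ \text{ otherwise}.
\]
\end{definition}

For example, if all degrees are at most $\Delta$, one may pad every adjacency
list to length $\Delta$ with copies of $\bot$ and return a random entry. Fix a
$\Delta$-probe. The oracle is Algorithm~\ref{free.alg}. All of its probes use
independent randomness, including repeated probes at the same vertex.

\begin{algorithm}[ht]
\For{$j=0,\ldots,k-1$}{
  $w:=\Probe(v)$\;
  \lIf{$w\ne\bot$ {\bf and} $\Free(w,j)=\true$}{\Return \false}
}
\Return \true\;
\caption{The oracle $\Free(v,k)$, for a vertex $v$ and an integer $k\ge0$.}
\label{free.alg}
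\end{algorithm}

The recursion terminates because the second argument decreases. We call
iteration $j$ of the loop {\em round $j$}. Let $p_v(k)$ be the probability that
$\Free(v,k)$ returns \true, and put
\[
a_v(k)=\sum_{w}P_{vw}\,p_w(k).
\]
An execution of $\Free(v,k+1)$ consists of an execution of $\Free(v,k)$,
followed by round $k$ if the answer so far is \true. That round uses fresh
randomness and returns \false\ with probability $a_v(k)$. Hence
\begin{equation}\label{p.eq}
p_v(0)=1,\qquad p_v(k+1)=p_v(k)-p_v(k)\,a_v(k).
\end{equation}
In particular, $p_v(k)$ and $a_v(k)$ are nonincreasing in $k$. Our algorithm
estimates the quantity
\[
F(k)=\sum_{v\in V}\bigl(1-p_v(k)\bigr).
\]

\begin{theorem}\label{approx.thm}
For every $k\ge0$,
\[
\frac{k}{k+\Delta}\cdot\VCopt(G)\;\le\;F(k)\;\le\;2\VCopt(G).
\]
\end{theorem}

\begin{proof}
For the upper bound, let $C$ be a minimum vertex cover. Every pair $(v,w)$ with
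$P_{vw}>0$ has $v\in C$ or $w\in C$. By~\eqref{p.eq} and the symmetry of $P$,
\[
F(j+1)-F(j)=\sum_{v,w}P_{vw}\,p_v(j)p_w(j)
\le 2\sum_{v\in C}\sum_wP_{vw}\,p_v(j)p_w(j)
=2\sum_{v\in C}\bigl(p_v(j)-p_v(j+1)\bigr).
\]
Summing over $j<k$ gives $F(k)\le 2\sum_{v\in C}(1-p_v(k))\le2|C|$.

For the lower bound, it suffices to show that
$\{v: p_v(k)\le\Delta/(k+\Delta)\}$ is a vertex cover, since each of its
members contributes at least $k/(k+\Delta)$ to $F(k)$. Fix an edge $uv$ and let
$x_j=\min\{p_u(j),p_v(j)\}$. We must show that $x_k\le\Delta/(k+\Delta)$, so we
may assume that $x_k>0$. Both $a_u(j)$ and $a_v(j)$ are at least $x_j/\Delta$.
Applying~\eqref{p.eq} to the endpoint that attains the minimum, we get for
$j<k$ that
\[
x_{j+1}\le x_j\Bigl(1-\frac{x_j}{\Delta}\Bigr)\le\frac{x_j}{1+x_j/\Delta},
\qquad\text{and so}\qquad
\frac1{x_{j+1}}\ge\frac1{x_j}+\frac1\Delta .
\]
Since $x_0=1$, it follows that $1/x_k\ge1+k/\Delta$, as required.
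\end{proof}

\section{Bounding the Expected Number of Probes}\label{probes.sec}

Let $c_v(k)$ be the expected number of probes made by $\Free(v,k)$, including
those in all recursive calls.

\begin{theorem}\label{probes.thm}
For every $k\ge0$, we have $\frac1n\sum_{v\in V}c_v(k)\le k$.
\end{theorem}

Round $k$ at $v$ is reached with probability $p_v(k)$. Given that it is
reached, its expected number of probes is
\[
b_v(k)=1+\sum_wP_{vw}\,c_w(k).
\]
Hence
\begin{equation}\label{c.eq}
c_v(0)=0,\qquad c_v(k+1)=c_v(k)+p_v(k)\,b_v(k).
\end{equation}
Let $W(k)=\sum_vp_v(k)\,b_v(k)$ be the expected cost of round $k$, summed over
all starting vertices. The theorem rests on the following lemma.

\begin{lemma}\label{round.lem}
For every $k\ge0$, we have $W(k+1)\le W(k)$.
\end{lemma}

\begin{proof}
By~\eqref{c.eq}, $b_v(k+1)-b_v(k)=\sum_wP_{vw}\,p_w(k)b_w(k)$. Together
with~\eqref{p.eq}, this gives
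\begin{align*}
W(k+1)-W(k)
&=\sum_v\bigl(p_v(k+1)-p_v(k)\bigr)b_v(k)
  +\sum_vp_v(k+1)\bigl(b_v(k+1)-b_v(k)\bigr)\\
&=-\sum_va_v(k)\,p_v(k)b_v(k)
  +\sum_w\Bigl(\sum_vP_{vw}\,p_v(k+1)\Bigr)p_w(k)b_w(k).
\end{align*}
Since $P$ is symmetric, the sum in the large parentheses is $a_w(k+1)$, which
is at most $a_w(k)$. The right-hand side is therefore at most $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{probes.thm}]
We have $W(0)=n$, so~\eqref{c.eq} and Lemma~\ref{round.lem} give
$\sum_vc_v(k)=\sum_{j<k}W(j)\le kn$.
\end{proof}

\section{The Estimation Algorithms}\label{alg.sec}

All three items of Theorem~\ref{main.thm} come from one estimator, run with
different probes.

\begin{lemma}\label{est.lem}
Given a $\Delta$-probe for $G$ that takes $O(1)$ steps, one can compute a
$(2,\eps)$-estimate for $G$ with probability at least $9/10$ in
$O(\Delta/\eps^3)$ steps.
\end{lemma}

\begin{proof}
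Let $k=\lceil2\Delta/\eps\rceil$ and $s=\lceil80/\eps^2\rceil$. Run
$\Free(v,k)$ on $s$ independent, uniformly random vertices $v$. Let $\mu$ be
the fraction of the answers that are \false, and output $(\mu+3\eps/4)\,n$.

The variable $\mu$ has mean $F(k)/n$ and variance at most $1/(4s)$. By
Chebyshev's inequality, $|\mu n-F(k)|\le\eps n/4$ except with probability
$4/(s\eps^2)\le1/20$. In that case the output lies between $F(k)+\eps n/2$ and
$F(k)+\eps n$. Theorem~\ref{approx.thm} gives
$\VCopt(G)-\eps n/2\le F(k)\le2\VCopt(G)$, so the output is a
$(2,\eps)$-estimate.

By Theorem~\ref{probes.thm}, the expected number of probes is at most $sk$. We
abort if it exceeds $20sk$, which by Markov's inequality happens with
probability at most $1/20$. Each probe is accompanied by at most one recursive
call and $O(1)$ other steps, so the total is $O(sk)=O(\Delta/\eps^3)$ steps.
\end{proof}

\subsection{Graphs of Bounded Maximum Degree}\label{max.sec}

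Let the integer $d\ge1$ bound the maximum degree. To probe $v$, draw $i$
uniformly from $\{1,\dots,d\}$. Return the $i$-th neighbor of $v$ if
$i\le\deg(v)$, and $\bot$ otherwise. For $v\neq w$, the probability $P_{vw}$ is
the number of edges between $v$ and $w$ divided by $d$, and similarly for
self-loops. So this is a $d$-probe, and Lemma~\ref{est.lem} applies.

\begin{corollary}\label{max.cor}
Given $d$, a $(2,\eps)$-estimate can be computed with probability at least
$9/10$ in $O(d/\eps^3)$ steps, using degree and neighbor queries.
\end{corollary}

\subsection{Graphs of Bounded Average Degree}\label{avg.sec}

For an integer $\Delta\ge1$, let $L$ be the set of vertices of degree greater
than $\Delta$. Let $H$ be the graph on $V$ obtained by deleting all edges that
touch $L$. Then
\[
\VCopt(H)\le\VCopt(G)\le\VCopt(H)+|L| .
\]
To obtain a $\Delta$-probe for $H$, use the probe of Section~\ref{max.sec} with
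$\Delta$ in place of $d$, but return $\bot$ if $v$ or the sampled neighbor is
in $L$. This takes at most three queries to $G$. Our algorithm computes a
$(2,\eps/2)$-estimate for $H$ by Lemma~\ref{est.lem} and adds $\eps n/2$. If
$|L|\le\eps n/2$, the result is a $(2,\eps)$-estimate for $G$ with probability
at least $9/10$. The cost is $O(\Delta/\eps^3)$, and it remains to choose
$\Delta$.

If a bound $\bd\ge1$ on the average degree is given, take
$\Delta=\lceil2\bd/\eps\rceil$. Then $|L|\le\bd n/\Delta\le\eps n/2$.

If it is not given, sample $r=\lceil40/\eps\rceil$ vertices independently and
uniformly, and let $\Delta$ be the maximum of $1$ and their degrees. Bounding
the maximum by the sum gives $\Ex[\Delta]\le1+r\bd=O(\bd/\eps)$. One further
random vertex lies in $L$ only if its degree is strictly the largest among all
$r+1$ samples. By symmetry, this has probability at most $1/(r+1)$. Thus
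$\Ex|L|\le\eps n/40$, and by Markov's inequality $|L|\le\eps n/2$ except with
probability $1/20$.

\begin{corollary}\label{avg.cor}
Given $\bd$, a $(2,\eps)$-estimate can be computed with probability at least
$17/20$ in $O(\bd/\eps^4)$ steps, using degree and neighbor queries. If $\bd$
is not given, the same bound holds for the expected number of steps.
\end{corollary}

\subsection{Vertex-Pair Queries}

To probe $v$, draw $w$ uniformly from $V$. Return $w$ if it is adjacent to $v$,
and $\bot$ otherwise. This is an $n$-probe, and Lemma~\ref{est.lem} applies.

\begin{corollary}\label{pair.cor}
A $(2,\eps)$-estimate can be computed with probability at least $9/10$ in
$O(n/\eps^3)$ steps, using vertex-pair queries.
\end{corollary}

Corollaries~\ref{max.cor}, \ref{avg.cor}, and~\ref{pair.cor} together prove
Theorem~\ref{main.thm}.

\appendix

\section{Bounding the Number of Calls in the Greedy Oracle}\label{greedy.app}

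Nothing above depends on this appendix. Let $G$ have $m$ edges and average
degree $\bd=2m/n$, and let $\pi$ be a ranking of the edges. The oracles
of~\cite{ORRR} are as follows. The edge oracle $\MO(e)$ calls itself on the
lower-ranked edges that share an endpoint with $e$, in increasing order of
rank. It returns \false\ as soon as one of these calls returns \true, and it
returns \true\ if none does. Thus it returns \true\ exactly on the edges of the
greedy matching for $\pi$. The vertex oracle $\VO(v)$ calls $\MO$ on the edges
at $v$, in increasing order of rank, until one call returns \true.

Let $N(\pi,v)$ be the number of distinct edges on which $\MO$ is called during
$\VO(v)$. Storing earlier answers does not change this number. Theorem~3.1
of~\cite{ORRR} states that its average is $O(\rho\bd)$, where $\rho$ is the
ratio of the maximum to the minimum degree. Behnezhad~\cite{Beh} proves
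$O(\bd\log n)$ for his variant of the oracle.

\begin{theorem}\label{greedy.thm}
For a uniformly random ranking $\pi$, we have
$\frac1n\sum_{v\in V}\Ex[N(\pi,v)]\le\bd$.
\end{theorem}

We show that $\sum_v\Ex[N(\pi,v)]\le2m$. We may assume that there are no
self-loops, since replacing each one by an edge to a new leaf changes neither
$m$ nor $N(\pi,v)$ for any original vertex $v$.

Reveal the edges in order of rank while running the greedy algorithm, and call
a vertex {\em free\/} as long as it is unmatched. Give each vertex a counter
$q(v)$, initially $0$. When an edge $uv$ is revealed, add $1+q(v)$ to $q(u)$ if
$u$ is free, and add $1+q(u)$ to $q(v)$ if $v$ is free. Both updates use the
state just before the edge is revealed.

\begin{claim}\label{counter.clm}
At the end, $N(\pi,v)\le q(v)$ for every vertex $v$.
\end{claim}

\begin{proof}
Let $R(e)$ consist of $e$ and all edges reached recursively from $\MO(e)$. At
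any moment, let $S(v)$ be the union of $R(f)$ over the revealed edges $f$ at
$v$ such that $v$ was free just before $f$ was revealed. These $f$ are the
revealed edges on which $\VO(v)$ calls $\MO$ directly, so $|S(v)|=N(\pi,v)$ at
the end.

Suppose that $e=uv$ is about to be revealed, and that $\MO(e)$ directly calls
an edge $f$ at $u$. Then $f$ is already revealed. Also, $u$ was free just
before $f$, since an earlier matching edge at $u$ would have stopped $\MO(e)$.
So $R(f)\subseteq S(u)$. The same holds at $v$, and hence
$R(e)\subseteq\{e\}\cup S(u)\cup S(v)$. Revealing $e$ therefore adds at most
$1+|S(v)|$ edges to $S(u)$ if $u$ is free, and none otherwise. By induction,
$|S(u)|\le q(u)$ for all $u$ at all times.
\end{proof}

View each edge as two opposite arcs. An arc $u\to v$ is {\em live\/} if its
edge is unrevealed and $u$ is free, and its {\em price\/} is $1+q(v)$. Let
$\Phi$ be the sum of all counters plus the total price of all live arcs. Live
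arcs play the role of the ``dangerous paths'' of~\cite{DMM26}.

\begin{claim}\label{pot.clm}
Given the edges revealed so far, the expected change in $\Phi$ at the next step
is at most~$0$.
\end{claim}

\begin{proof}
For a free vertex $u$, let $\alpha(u)$ be the number of live arcs into $u$, and
let $\beta(u)$ be the total price of the live arcs out of $u$. Reversing arcs
shows that $\alpha(u)$ is also the number of live arcs from $u$ to free
vertices.

Suppose that the next edge is $e$. The change in $\Phi$ is a sum of
contributions from the live arcs of $e$. Let $u\to v$ be such an arc, let $y$
be its price, and let $\chi$ be $1$ if $v$ is free and $0$ otherwise. The arc
has three effects.
\begin{itemize}
\item The counter $q(u)$ grows by $y$ and the arc stops being live. These
changes cancel.
\item Each arc into $u$ that stays live rises in price by $y$. There are at
most $\alpha(u)-\chi$ such arcs, because the reverse arc of $e$ is now
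revealed.
\item If $\chi=1$, then $u$ is matched and its other outgoing arcs stop being
live. Their total price was $\beta(u)-y$.
\end{itemize}
The contribution of the arc is therefore at most
\[
(\alpha(u)-\chi)\,y-\chi\,(\beta(u)-y)=\alpha(u)\,y-\chi\,\beta(u).
\]
Over all live arcs out of $u$, the values $y$ sum to $\beta(u)$ and the values
$\chi$ sum to $\alpha(u)$, so these bounds sum to $0$. The claim follows
because $e$ is uniformly distributed over the unrevealed edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{greedy.thm}]
Initially $\Phi=2m$, and at the end $\Phi=\sum_vq(v)$. By
Claims~\ref{counter.clm} and~\ref{pot.clm},
$\sum_v\Ex[N(\pi,v)]\le\Ex\bigl[\sum_vq(v)\bigr]\le2m$.
\end{proof}

\end{document}
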